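\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\fs}{\textit{fs}}

\title{Short Proofs of Lower Bounds for the Thin Set Version of
Hindman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper concerns the computability-theoretic and
reverse-mathematical strength of a weakening of Hindman's
Theorem~\cite{Hindman}. We use standard notation from computability
theory, and refer to Simpson~\cite{Sbook} for the systems RCA$_0$ and
ACA$_0$.

For $S \subseteq \mathbb N$, write $\fs(S)$ for the set of all sums of
one or more distinct elements of $S$. \emph{Hindman's Theorem} (HT)
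says that each finite coloring of $\mathbb N$ is constant on $\fs(S)$
for some infinite $S$. Blass, Hirst, and Simpson~\cite{BHS} found a
computable coloring for which every such $S$ computes $\emptyset'$,
and concluded that HT implies ACA$_0$ over RCA$_0$. Carlucci,
Ko\l{}odziejczyk, Lepore, and Zdanowski~\cite{CKLZ} later simplified
their argument.

Hirschfeldt and Reitzes~\cite{HR} introduced the following principles,
in which there are infinitely many colors and only one has to be
avoided.

\begin{defn}
thin-HT: Every $c : \mathbb N \rightarrow \mathbb N$ omits some color
on $\fs(S)$ for some infinite $S$. The principle thin-HT$^{=2}$ asks
only that $c$ omit some color on the sums of two distinct elements of
$S$. In both cases we call $c$ an \emph{instance} and $S$ a
\emph{solution}.
\end{defn}

Their main theorem \cite[Theorem 2.1]{HR} is that $\emptyset'$ can
still be coded into the solutions of a computable instance of
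thin-HT. Their proof uses the two functions of \cite{BHS} that count
short and very short gaps in a binary expansion. It colors a number by
the least prime not dividing its count, together with a residue,
selects a suitable ``almost absent'' color, and then builds a sum
satisfying simultaneous congruences. From this proof they deduced that
thin-HT implies ACA$_0$ over $\textup{RCA}_0 + \textup{I}\Sigma^0_2$,
and they asked whether I$\Sigma^0_2$ is needed
\cite[Question 4.1]{HR}.

In Section~\ref{coding}, we prove their theorem with a different
coloring. The proof rests on one counting function $r$ and one
identity, $r(x+z)=r(z)+1$. It needs no analysis of which colors or
residues occur in a solution. By adding the mirror image of $r$, we
then show that thin-HT implies ACA$_0$ over RCA$_0$ alone, which
answers their question.

The closest earlier argument is that of \cite{CKLZ}, from which we
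take the idea of a count that changes by exactly one when two distant
summands are combined. There the increment comes from appending a
large summand, and is used once, to change a parity. Our increment
comes from prefixing a small summand, and does not depend on the
internal structure of what follows it. It can therefore be repeated,
so that $r$ takes arbitrarily many consecutive values. Passing from
long intervals of values to all colors is a familiar device from
oscillation colorings in set theory (see e.g.\ \cite{Tod}), and the
stages $\tau(x)$ used below are true stages in the sense of
Dekker~\cite{Dekker}.

Hirschfeldt and Reitzes also gave a lower bound for thin-HT$^{=2}$
\cite[Theorem 3.5]{HR}, extending work of Csima, Dzhafarov,
Hirschfeldt, Jockusch, Solomon, and Westrick~\cite{CDHJSW}. Their
proof applies the computable Lov\'asz Local Lemma of Rumyantsev and
Shen~\cite{RS} infinitely many times. In Section~\ref{pairs}, which is
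independent of Section~\ref{coding}, we give a short proof that uses
no form of the Local Lemma. Section~\ref{open} lists some remaining
questions.

\section{Coding $\emptyset'$ by Counting Minima}
\label{coding}

In this section, we prove the coding theorem and then its
reverse-mathematical version. For $x>0$, write $n \in x$ if $2^n$
occurs in the binary expansion of $x$, and let $\lambda(x)$ and
$\mu(x)$ be the least and greatest such $n$. We use two elementary
facts.

First, among any $2^{k+1}$ consecutive positive integers there is a
$v$ with $\lambda(v)=k$, namely the one congruent to $2^k$ modulo
$2^{k+1}$.

Second, as in \cite[Lemma 4.1]{BHS}, every infinite $S$ computes a set
$Y=\{y_0<y_1<\cdots\}$ of positive integers such that $\fs(Y)
\subseteq \fs(S)$ and $\mu(y_i)<\lambda(y_{i+1})$ for all $i$. We call
such a $Y$ a \emph{block sequence} for $S$. To find one, start with
any positive $y_0 \in S$. Given $y_i$, let $p=2^{\mu(y_i)+1}$ and list
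$p$ positive elements of $S$ not used so far. Two of the $p+1$ initial
sums of this list agree modulo $p$, and we let $y_{i+1}$ be their
positive difference.

\begin{thm}[Hirschfeldt and Reitzes~\cite{HR}]
\label{main}
For some computable $c : \mathbb N \rightarrow \mathbb N$, every
infinite $S$ such that $c$ omits a color on $\fs(S)$ computes
$\emptyset'$.
\end{thm}

\begin{proof}
Let $f$ be a computable injection with range $\emptyset'$, and let
$m(a,b)$ be the least value of $f$ on the interval $[a,b]$. Let
$c(0)=0$, and for $x>0$ let
\[
r(x) = \bigl|\{m(n,\mu(x)) : n \in x\}\bigr|
\qquad\text{and}\qquad
c(x)=\lambda(r(x)).
\]

Let $\tau(x)$ be the point at which $f$ takes its least value on
$[\lambda(x),\infty)$, and call $x$ \emph{late} if $\tau(x)>\mu(x)$.
If $x$ is late and $\tau(x)<\lambda(z)$, then
\begin{equation}
\label{step}
r(x+z)=r(z)+1.
\end{equation}
Indeed, $\mu(x+z)=\mu(z)$, so the $n \in z$ contribute the same values
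to $r(x+z)$ as to $r(z)$. Every $n \in x$ contributes the single value
$f(\tau(x))$, because $\lambda(x) \leq n < \tau(x) < \mu(z)$. This
value is new, because $f$ is injective and $\tau(x)<\lambda(z)$.

Now suppose that $c$ omits the color $k$ on $\fs(S)$, and let $Y
\leq_T S$ be a block sequence for $S$. If infinitely many elements of
$Y$ were late, we could choose late $x_1,\ldots,x_N \in Y$, where
$N=2^{k+1}$, with $\tau(x_i)<\lambda(x_{i+1})$ for $1 \leq i<N$. By
(\ref{step}), the numbers
\[
r(x_N),\quad r(x_{N-1}+x_N),\quad \ldots,\quad r(x_1+\cdots+x_N)
\]
would be consecutive, so one of these sums would have color $k$.

Thus, after deleting finitely many elements, we may assume that no $y
\in Y$ is late. Given $a$, search for $y \in Y$ with
$m(\lambda(y),\mu(y))>a$, which exists because $f$ is injective. Since
$y$ is not late, $f(t)>a$ for all $t \geq \lambda(y)$. So $a \in
\emptyset'$ if and only if $f(t)=a$ for some $t<\lambda(y)$. Hence
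$\emptyset' \leq_T Y \leq_T S$.
\end{proof}

The only step of this proof that goes beyond RCA$_0$ is the choice of
$x_1,\ldots,x_N$, which is a $\Sigma^0_2$-induction on the length of
the sequence. So the proof also yields the implication over
$\textup{RCA}_0 + \textup{I}\Sigma^0_2$ obtained in \cite{HR}. That
step serves to make the minima of $f$ between successive summands
increase. The finite Ramsey Theorem can make them either increase or
decrease, and if we count from both ends then either outcome will do.

\begin{thm}
\label{rca}
Over $\textup{RCA}_0$, the principle \textup{thin-HT} implies
$\textup{ACA}_0$.
\end{thm}

\begin{proof}
We argue in RCA$_0$. It is enough to show that the range of an
arbitrary injection $f : \mathbb N \rightarrow \mathbb N$ exists
\cite[Lemma III.1.3]{Sbook}. Define $m$ and $r$ from $f$ as above, and
abbreviate $m(\lambda(x),\mu(x))$ by $m(x)$. Let $c(0)=0$, and for
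$x>0$ let
\[
\ell(x) = \bigl|\{m(\lambda(x),n) : n \in x\}\bigr|
\qquad\text{and}\qquad
c(x)=\lambda(\ell(x)+r(x)).
\]
By thin-HT, there is a block sequence $Y$ such that $c$ omits some
color $k$ on $\fs(Y)$. As before, $x$ is late if $f(t)<m(x)$ for some
$t>\mu(x)$. By strong $\Sigma^0_1$-bounding, which holds in RCA$_0$
\cite[Exercise II.3.14]{Sbook}, for each $a$ we have $f(t)>a$ for all
sufficiently large $t$. So if the late elements of $Y$ are bounded,
the last paragraph of the previous proof gives a $\Delta^0_1$
definition of the range of $f$. We assume that they are unbounded, and
find an element of $\fs(Y)$ of color $k$.

By recursion, define $z_0,z_1,\ldots \in Y$ and $t_0,t_1,\ldots$ so
that
\[
\mu(z_i)<t_i<\lambda(z_{i+1})
\qquad\text{and}\qquad
f(t_i)<\min\{m(z_i),m(z_{i+1})\}.
\]
Each step is a search that succeeds: any sufficiently large late
element of $Y$ can serve as $z_{i+1}$, with a witness to its lateness
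as $t_{i+1}$. For $i<j$, let $d(z_i,z_j)=m(\lambda(z_i),\mu(z_j))$.
Because of $t_i$ and $t_{j-1}$, this minimum is attained strictly
between $\mu(z_i)$ and $\lambda(z_j)$. In particular, $d(x,y) \neq
d(y,z)$ whenever $x<y<z$ are among the $z_i$.

Color such triples according to whether $d(x,y)<d(y,z)$, and let
$N=2^{k+1}$. The finite Ramsey Theorem, which is provable in RCA$_0$
(see \cite[Section II.1]{HP}), gives $x_0<\cdots<x_N$ among the $z_i$
such that the numbers $d_i=d(x_i,x_{i+1})$, for $i<N$, are strictly
increasing or strictly decreasing.

Suppose they increase. Then for $i<N$, the least value of $f$ on
$[\lambda(x_i),\mu(x_N)]$ is $d_i$, and it is attained strictly between
$\mu(x_i)$ and $\lambda(x_{i+1})$. For $j<N$, let
$w_j=x_0+\cdots+x_j+x_N$. For $i \leq j$, every $n \in x_i$
contributes $d_i$ to $r(w_j)$. Every $n \in w_j$ with $n \notin x_0$
contributes $d_0$ to $\ell(w_j)$. Since $f$ is injective, it follows
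that
\[
r(w_j)=r(x_N)+j+1 \qquad\text{and}\qquad \ell(w_j)=\ell(x_0)+1.
\]
If the $d_i$ decrease, let $w_j=x_0+x_{N-j}+\cdots+x_N$ for $j<N$
instead. The same argument with left and right exchanged gives
\[
\ell(w_j)=\ell(x_0)+j+1 \qquad\text{and}\qquad r(w_j)=r(x_N)+1.
\]
In both cases $\ell+r$ takes $N$ consecutive values on
$w_0,\ldots,w_{N-1}$, so some $w_j$ has color $k$, a contradiction.
\end{proof}

\section{Instances of thin-HT$^{=2}$ without the Local Lemma}
\label{pairs}

In this section, we reprove the lower bound of \cite{HR} for sums of
exactly two elements. An infinite set $S$ is \emph{effectively immune}
relative to $\emptyset'$ if there is a $\emptyset'$-computable $g$
such that $W_e^{\emptyset'} \subseteq S$ implies
$|W_e^{\emptyset'}|<g(e)$. Our $g$ will be computable. By
Jockusch~\cite{Jfpf}, such an $S$ computes a function that is
\emph{DNC} relative to $\emptyset'$, i.e., an $h$ with $h(e) \neq
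\Phi_e^{\emptyset'}(e)$ whenever the latter is defined.

As in \cite{CDHJSW} and \cite{HR}, we approximate finite subsets of
the sets $W_e^{\emptyset'}$ and put prescribed colors into almost all
their translates. The new observation is that we can color long
intervals separately, because a translate that crosses one boundary
still has half of its elements on one side. All we then need is the
following noneffective lemma. Let $k_i=8^{i+2}$.

\begin{lem}
\label{shift}
For each $i \leq j$, let $A_i$ and $B_i$ be sets of $k_i$ many natural
numbers. There is a coloring $\mathbb N \rightarrow \{0,\ldots,j\}$
such that for all $n \leq i \leq j$ and all $s \in \mathbb N$, both
$s+A_i$ and $s+B_i$ have an element of color $n$.
\end{lem}

We first derive the theorem, and prove the lemma afterward.

\begin{thm}[Hirschfeldt and Reitzes~\cite{HR}]
\label{dnc}
Some computable instance of \textup{thin-HT}$^{=2}$ has only solutions
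that are effectively immune relative to $\emptyset'$. In particular,
each of its solutions computes a function that is DNC relative to
$\emptyset'$.
\end{thm}

\begin{proof}
Fix a computable pairing function with $\langle e,n \rangle \geq n$.
For $i=\langle e,n \rangle$, let $E_i$ consist of the first $2k_i$
many elements enumerated into $W_e^{\emptyset'}$, if there are that
many. The map $i \mapsto E_i$ is partial $\emptyset'$-computable. Run
its computation for $j$ steps with oracle $\emptyset'[j]$, and let
$E_i[j]$ be the result if it is a set of size $2k_i$, and $[0,2k_i)$
otherwise. If $E_i$ is defined, then $E_i[j]=E_i$ for all sufficiently
large $j$. Let $A_i[j]$ and $B_i[j]$ be the lower and upper halves of
$E_i[j]$.

On the interval $I_j=[j^2,(j+1)^2)$, let $c$ be the first coloring
$I_j \rightarrow \{0,\ldots,j\}$ such that for all $n \leq i \leq j$,
every set $s+A_i[j]$ or $s+B_i[j]$ with $s \in \mathbb N$ that is
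contained in $I_j$ has an element of color $n$. There is one by Lemma
\ref{shift}, and we can find it by a finite search, so $c$ is
computable.

Let $S$ be a solution omitting the color $n$, and let
$W_e^{\emptyset'} \subseteq S$. Let $i=\langle e,n \rangle$, and
suppose that $|W_e^{\emptyset'}| \geq 2k_i$, so that $E_i$ is defined
and contained in $S$. If $s \in S$ is large enough, then $s>\max E_i$,
and $s+E_i \subseteq I_j \cup I_{j+1}$ for some $j \geq i$ with
$E_i[j]=E_i[j+1]=E_i$. Either the lower half of $s+E_i$ lies in $I_j$
or its upper half lies in $I_{j+1}$. Either way, $c(s+x)=n$ for some
$x \in E_i$, which is impossible. So
$|W_e^{\emptyset'}|<2k_{\langle e,n \rangle}$, and this bound is a
computable function of $e$.
\end{proof}

The proof of the lemma is the random dilation argument of Alon and
Peres~\cite{AP}. Alon, K\v{r}\'{\i}\v{z}, and Ne\v{s}et\v{r}il~\cite{AKN}
used this method to color the translates of a single set without the
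Local Lemma.

\begin{proof}[Proof of Lemma \ref{shift}]
We work in $\mathbb R/\mathbb Z$. Let $A$ be $A_i$ or $B_i$, let
$\delta=2^{-i-2}$, and choose $\alpha$ and $\beta$ uniformly and
independently. The points $\alpha a+\beta$ for $a \in A$ are uniform
and pairwise independent. So the number $X$ of $a \in A$ with $\alpha
a+\beta \in [0,\delta)$ has mean $k_i\delta$ and variance at most
$k_i\delta$. By Chebyshev's inequality, $\Pr[X=0] \leq 1/(k_i\delta)$.

If $\alpha A$ misses an arc $[\gamma,\gamma+2\delta)$, then $X=0$
whenever $-\beta \in [\gamma,\gamma+\delta)$. By Fubini's Theorem, the
$\alpha$ for which there is such an arc lie in a set of measure at
most $1/(k_i\delta^2)=2^{-i-2}$. Since $2\sum_{i \leq j}2^{-i-2}<1$,
there is an $\alpha$ such that for all $i \leq j$, both $\alpha A_i$
and $\alpha B_i$ meet every arc $[\gamma,\gamma+2^{-i-1})$. The same
is then true of their rotations $\alpha(s+A_i)$ and $\alpha(s+B_i)$.
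Give $t$ the color $n \leq j$ if $\alpha t \in [2^{-n-1},2^{-n})$, and
the color $0$ if there is no such $n$. For $n \leq i$, the arc
$[2^{-n-1},2^{-n})$ has length at least $2^{-i-1}$, so this coloring
is as required.
\end{proof}

\section{Open Questions}
\label{open}

By Theorem \ref{rca}, thin-HT lies between ACA$_0$ and HT over
RCA$_0$. Our arguments do not decide whether it coincides with either
one.

\begin{q}[Hirschfeldt and Reitzes~\cite{HR}]
Does ACA$_0$ prove thin-HT? Does $\textup{RCA}_0 + \textup{thin-HT}$
prove HT?
\end{q}

In \cite{HR}, Theorem \ref{dnc} is extended from addition to all
addition-like functions. Our proof of Lemma \ref{shift} uses the fact
that dilations turn translations into rotations, so it does not cover
that extension.

\begin{q}
Is there a similarly direct proof of Theorem \ref{dnc} for arbitrary
addition-like functions?
\end{q}

\end{document}
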